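\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the Embedding of K\"ahler $1$-Convex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $1$-convex manifold $X$ is embeddable if it is a closed submanifold of some
$\C^m\times\PP^k$. Every such manifold is K\"ahler, and the converse is known
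when the exceptional set is a curve and $H_2(X,\Z)$ is finitely generated. We
prove the converse whenever $H^2(X,\OO)=0$ and $H_2(X,\Z)$ is free modulo
torsion, and we show that it fails without either hypothesis. First, there is a
K\"ahler $1$-convex threefold with $H_2(X,\Z)\cong\Q$ whose exceptional set is
one smooth rational curve and whose holomorphic line bundles are all trivial.
Second, there is a K\"ahler $1$-convex threefold whose exceptional set is a
smooth projective surface, no neighbourhood of which is embeddable or lies in a
compact K\"ahler manifold. Thus Moishezon's projectivity theorem does not extend
to $1$-convex manifolds, and a K\"ahler resolution of an isolated singularity
need not be projective, even locally.
\end{abstract}
\maketitle

\section{Introduction}

A connected complex manifold $X$ is \emph{$1$-convex} (or \emph{strongly
pseudoconvex}) if there is a proper holomorphic map $\pi\colon X\to Y$ onto a
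normal Stein space, with connected fibres, that is biholomorphic outside
finitely many fibres of positive dimension. The union $S$ of these fibres is the
\emph{exceptional set} of $X$. One calls $X$ \emph{embeddable} if it is
biholomorphic to a closed submanifold of $\C^m\times\PP^k$ for some $m$ and $k$.

An embeddable manifold is K\"ahler. Answering a question of Grauert, Vo Van
Tan~\cite{V1} found a $1$-convex threefold that is not K\"ahler, and therefore
not embeddable. Further examples, in which $S$ is a single curve, appear
in~\cite{Co2,BL,St}. These are not K\"ahler either, which leaves the following
question:
\[
  \textit{is every K\"ahler $1$-convex manifold embeddable?}
\]
A positive answer would be the $1$-convex counterpart of Moishezon's
theorem~\cite{Mo} that a compact K\"ahler manifold bimeromorphic to a projective
one is projective. The relation between the two properties has been studied
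since the early 1980s, see~\cite{V2,Pe}. When $\dim S=1$,
Col\c{t}oiu~\cite{Co1} proved that the K\"ahler condition makes every relatively
compact strongly pseudoconvex domain in $X$ embeddable. Alessandrini and
Bassanelli~\cite{AB} proved that $X$ itself is then embeddable if $H_2(X,\Z)$ is
finitely generated. To our knowledge the question has remained open, even for
$\dim S=1$.

We answer it in the negative. We begin with a positive result, whose two
hypotheses indicate where to look for counterexamples.

\begin{thm}\label{t.pos}
Let $X$ be a K\"ahler $1$-convex manifold such that
\begin{enumerate}
\item[(a)] the quotient of $H_2(X,\Z)$ by its torsion subgroup is free;
\item[(b)] $H^2(X,\OO)=0$.
\end{enumerate}
Then $X$ is embeddable.
\end{thm}

Condition (b) holds if $\dim S=1$, and also if $Y$ has rational singularities.
In particular, Theorem~\ref{t.pos} contains the two results just quoted. Our
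first counterexample satisfies (b) but not (a).

\begin{thm}\label{t.curve}
Let $G$ be a countable abelian group and let $c\in G$. There are a simply
connected $1$-convex threefold $X$, whose exceptional set is a smooth rational
curve $C$ with normal bundle $\OO(-1)^{\oplus2}$, and an isomorphism
$H_2(X,\Z)\cong G$ taking $[C]$ to $c$, with the following properties.
\begin{enumerate}
\item[(i)] $X$ is K\"ahler if and only if $c$ has infinite order.
\item[(ii)] $\Pic X\cong\Hom(G,\Z)$, and $X$ is embeddable if and only if
$\chi(c)\ne0$ for some $\chi\in\Hom(G,\Z)$.
\end{enumerate}
For $G=\Q$ and $c=1$, the manifold $X$ is K\"ahler, all its holomorphic line
bundles are trivial, and it is not embeddable.
\end{thm}

It follows that (a) is the exact topological condition.

\begin{cor}\label{c.sharp}
A countable abelian group $G$ is free modulo torsion if and only if every
K\"ahler $1$-convex manifold $X$ with $H^2(X,\OO)=0$ and $H_2(X,\Z)\cong G$ is
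embeddable.
\end{cor}

In Theorem~\ref{t.curve} the obstruction is visible only at infinity. In our
second counterexample it is already present in the germ of $X$ along the
exceptional set.

\begin{thm}\label{t.local}
There are a K\"ahler $1$-convex threefold $X$, whose exceptional set is a smooth
connected projective surface $E$, and disjoint smooth rational curves
$C_1,C_2\subset E$, such that for every open neighbourhood $U$ of $E$ the
following hold.
\begin{enumerate}
\item[(i)] Every holomorphic line bundle $L$ on $U$ satisfies
$\deg L|_{C_1}+\deg L|_{C_2}=0$. In particular, $U$ is not embeddable.
\item[(ii)] Every holomorphic map from $U$ to a compact K\"ahler manifold is
constant on $C_1$ and on $C_2$. In particular, $U$ is not an open subset of a
compact K\"ahler manifold.
\end{enumerate}
\end{thm}

Since $E$ has $1$-convex neighbourhoods with finitely generated homology, (b)
cannot be removed from Theorem~\ref{t.pos}. Theorem~\ref{t.local} also bears on
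relative projectivity criteria. A K\"ahler morphism $\pi$ with $R^2\pi_*\OO=0$
is locally projective by a result of Nakayama (see~\cite[Sec.~4]{CH}). Claudon
and H\"oring~\cite[Thm~3.1]{CH}, improving a theorem of Campana and Peternell,
proved that a Moishezon fibration from a compact K\"ahler manifold to a normal
compact K\"ahler space is projective. The map $\pi\colon X\to Y$ of
Theorem~\ref{t.local} is bimeromorphic and has a smooth K\"ahler source, yet it
is not projective over any neighbourhood of the point $\pi(E)$. So without
compactness even local projectivity fails.

Both counterexamples contain a compact curve that has positive area for a
K\"ahler class and degree zero for all line bundles. This is arranged as
follows.

\medskip

1. For Theorem~\ref{t.curve} with $G=\Q$, we enlarge a neighbourhood of $C$ by
infinitely many Stein handles, which make $[C]$ divisible by every integer
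without killing it. All integral classes then vanish on $C$. Some real class
does not, and we show that it contains a K\"ahler form.

2. For Theorem~\ref{t.local}, we smooth a nodal quartic surface in a direction
that preserves an irrational K\"ahler class on its resolution. A double cover and
a blow-up of this family make the central fibre exceptional. A residue
computation shows that the first-order obstruction to extending line bundles
survives these operations.

\medskip

The idea behind the first step comes from Shafikov~\cite{Sh}. In a problem on
meromorphic convexity, he separated K\"ahler forms from Hodge forms on a Stein
manifold with $H_2\cong\Q$, built from a mapping telescope and motivated by an
example of Hulek~\cite{Hu}. We attach such a telescope to an exceptional curve,
using Eliashberg's theorem~\cite{El,CE} to stay in dimension three. The proof of
Theorem~\ref{t.pos} follows the rational approximation argument of~\cite{Sh}.
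The second step replaces divisibility by a Hodge-theoretic reason for the same
gap between real and integral classes. It starts from Atiyah's simultaneous
resolution of nodal quartics~\cite{At}.

Dimension three is the least possible. On a $1$-convex surface the intersection
form on the components of $S$ is negative definite~\cite{Gr}, so some divisor
supported on $S$ is ample on $S$, and the surface is embeddable by
Theorem~\ref{k.emb} below. Counterexamples exist in all higher dimensions, see
Remark~\ref{r.high}.

\section{Background: periods, $1$-convex manifolds, Stein handles}

This section fixes the notation and states the known results that we use.

\subsection{Periods and Hodge forms}\label{ss.periods}

Let $M$ be a complex manifold. Integration over cycles identifies $H^2(M,\R)$
with $\Hom(H_2(M,\Z),\R)$. A class is \emph{integral}, that is, comes from
$H^2(M,\Z)$, exactly when its periods are integers. A \emph{Hodge form} is a
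K\"ahler form with integral class. The Hodge forms are the Chern forms of the
positively curved Hermitian holomorphic line bundles.

If $u$ is a closed real $2$-form, then $u^{0,2}$ is $\bar\partial$-closed and
represents the image of $[u]$ in $H^2(M,\OO)$. If $u^{0,2}=\bar\partial\beta$,
then
\begin{equation}\label{e.11}
  u-d(\beta+\bar\beta)\quad\text{is a closed real $(1,1)$-form.}
\end{equation}
Hence a real class whose image in $H^2(M,\OO)$ vanishes contains a closed real
$(1,1)$-form.

\subsection{$1$-convex manifolds}\label{ss.convex}

A connected complex manifold is $1$-convex if and only if it has a smooth
exhaustion function that is strictly plurisubharmonic outside a compact
set~\cite{Gr,Na}. Let $X$ be $1$-convex, with $S\neq\emptyset$. Embed $Y$ as a
closed subspace of some $\C^m$ and put
\[
  \varphi(x)=\bigl(1+|\pi(x)|^2\bigr)\prod_{b\in\pi(S)}|\pi(x)-b|^2 ,
  \qquad U_r=\{\varphi<r\}.
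\]
Then $\varphi$ is a smooth plurisubharmonic exhaustion function. It vanishes
exactly on $S$ and is strictly plurisubharmonic on $X\setminus S$. The sets
$U_r$, $r>0$, form a basis of neighbourhoods of $S$, and each is the preimage of
a Stein open subset of $Y$. For $q\ge1$ the coherent sheaf $R^q\pi_*\OO$ is
supported on $\pi(S)$. The Leray spectral sequence and Cartan's Theorem~B
therefore show that restriction gives isomorphisms
\begin{equation}\label{e.res}
  H^q(X,\OO)\cong H^q(U_r,\OO)\cong\bigoplus_{b\in\pi(S)}(R^q\pi_*\OO)_b,
  \qquad q\ge1 .
\end{equation}

\begin{known}[\cite{EKW,Sc,V1}; see also {\cite[Prop.~1.3]{St}}]\label{k.emb}
For a $1$-convex manifold $X$ the following are equivalent: $X$ is embeddable;
$X$ carries a positive line bundle; $X$ carries a holomorphic line bundle whose
restriction to $S$ is ample.
\end{known}

\subsection{Stein handles}

We use Eliashberg's existence theorem in its form for cobordisms.

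\begin{known}[\cite{El}, {\cite[Ch.~8]{CE}}]\label{k.el}
Let $W$ be a compact cobordism of real dimension $2n\ge6$ with an almost complex
structure $J$. Let $\phi$ be a Morse function on $W$ that has $\partial_-W$ and
$\partial_+W$ as its regular minimal and maximal level sets and has no critical
points of index greater than $n$. Suppose that near $\partial_-W$ the structure
$J$ is integrable and $\phi$ is strictly plurisubharmonic. Then $J$ is homotopic,
relative to a neighbourhood of $\partial_-W$, to an integrable structure for
which $f\circ\phi$ is strictly plurisubharmonic for some smooth function $f$
with $f'>0$.
\end{known}

\begin{lemma}\label{l.open}
Let $X$ be a connected manifold of real dimension $2n\ge6$, with an almost
complex structure $J$ and a smooth exhaustion function $\phi\ge0$ having $1$ as
a regular value. Suppose that
\begin{enumerate}
\item[(a)] near $W_0=\{\phi\le1\}$, the structure $J$ is integrable and $\phi$ is
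plurisubharmonic, strictly so outside a compact complex submanifold
$S\subset\{\phi<1\}$ of positive dimension;
\item[(b)] on $\{\phi\ge1\}$, the function $\phi$ is Morse with all indices at
most $n$.
\end{enumerate}
Then $X$ has a complex structure, equal to $J$ near $W_0$, for which it is
$1$-convex with exceptional set $S$.
\end{lemma}

\begin{proof}
Choose regular values $1=r_0<r_1<\cdots$ tending to infinity. We construct
almost complex structures $J_k$ on $X$ and functions $f_k$ with $f_k'>0$ such
that $J_k$ is integrable near $\{\phi\le r_k\}$, agrees with $J_{k-1}$ near
$\{\phi\le r_{k-1}\}$, and makes $f_k\circ\phi$ strictly plurisubharmonic near
$\{r_{k-1}\le\phi\le r_k\}$. Start with $J_0=J$ and $f_0=\mathrm{id}$.

Given $J_k$ and $f_k$, choose a regular value $r'>r_{k+1}$ and apply
Theorem~\ref{k.el} to $f_k\circ\phi$ on $\{r_k\le\phi\le r'\}$, with $f_k$
extended so that $f_k'>0$. The new structure is homotopic to $J_k$, so we can
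join it back to $J_k$ in a collar of $\{\phi=r'\}$ contained in
$\{\phi>r_{k+1}\}$. This defines $J_{k+1}$ and $f_{k+1}$.

The $J_k$ stabilize on compact sets to a complex structure. Choose a smooth
convex function $f$ with $f'>0$ and $f''/f'\ge f_k''/f_k'$ on $[r_{k-1},r_k]$ for
all $k\ge1$. Since
\[
  dd^c(f\circ\phi)=f'(\phi)\Bigl(dd^c\phi+\frac{f''(\phi)}{f'(\phi)}\,
  d\phi\wedge d^c\phi\Bigr),
\]
the exhaustion function $f\circ\phi$ is plurisubharmonic on $X$ and strictly so
on $X\setminus S$. Thus $X$ is $1$-convex. By the maximum principle, every
irreducible compact analytic set of positive dimension lies in $S$.
\end{proof}

\section{Preliminary Results on Extension from the Exceptional Set}

On a $1$-convex manifold, the only obstruction to extending a K\"ahler form from
a neighbourhood of $S$ is topological. The proof adapts that
of~\cite[Lemma~3]{Sh}, where $X$ is Stein.

\begin{prop}\label{p.ext}
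Let $X$ be $1$-convex, let $\omega_0$ be a K\"ahler form on a neighbourhood of
$S$, and let $\alpha\in H^2(X,\R)$ be a class that restricts to $[\omega_0]$ on
some neighbourhood of $S$. Then $\alpha$ contains a K\"ahler form on $X$ that
equals $\omega_0$ near $S$.
\end{prop}

\begin{proof}
Let $u$ be a closed real $2$-form in $\alpha$. Near $S$ we have
$u-\omega_0=d\xi$. Subtracting the differential of a cutoff of $\xi$, we may
assume that $u=\omega_0$ on some $U_r$.

The form $u^{0,2}$ vanishes on $U_r$. By~\eqref{e.res} with $q=2$, we can write
$u^{0,2}=\bar\partial\beta$ on $X$. Then $\beta$ is $\bar\partial$-closed on
$U_r$. By~\eqref{e.res} with $q=1$, after subtracting from $\beta$ a
$\bar\partial$-closed form on $X$ we have $\beta=\bar\partial f$ on $U_r$.
Subtracting further $\bar\partial$ of a cutoff of $f$, we arrange that $\beta=0$
on $U_{r'}$ for some $0<r'<r$. By~\eqref{e.11}, $w=u-d(\beta+\bar\beta)$ is a
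closed real $(1,1)$-form in $\alpha$, and $w=\omega_0$ on $U_{r'}$.

For $j\ge1$ the set $\{jr'\le\varphi\le(j+1)r'\}$ is compact and disjoint from
$S$, so $w+A_j\,dd^c\varphi>0$ on it for some $A_j>0$. Let $\theta$ be a smooth
convex nondecreasing function with $\theta=0$ on $(-\infty,r'/2]$ and
$\theta'\ge A_j$ on $[jr',(j+1)r']$. Since
$dd^c(\theta\circ\varphi)\ge\theta'(\varphi)\,dd^c\varphi\ge0$, the form
$w+dd^c(\theta\circ\varphi)$ is positive on $X$. It lies in $\alpha$ and equals
$\omega_0$ on $U_{r'/2}$.
\end{proof}

\section{Proof of Theorem~\ref{t.pos}}

We may assume that $S\ne\emptyset$, since Stein manifolds are embeddable. Let
$\omega$ be a K\"ahler form on $X$, and let $r>0$ be a regular value of
$\varphi$. Then $H_2(U_r,\Z)$ is finitely generated. Fix a basis of the free
group $H_2(X,\Z)/\text{torsion}$. The image of $H_2(U_r,\Z)$ in this group lies
in the span of finitely many basis elements $e_1,\dots,e_l$.

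Let $\alpha_j$ be the integral class with period $1$ on $e_j$ and period $0$ on
all other basis elements. By (b) and Sec.~\ref{ss.periods}, it contains a closed
real $(1,1)$-form $w_j$. Put $\lambda_j=\int_{e_j}\omega$. The classes $[\omega]$
and $\sum_j\lambda_j\alpha_j$ have the same periods on $U_r$, so they agree
there. If the rational numbers $q_j$ are close enough to the $\lambda_j$, then
\[
  \omega_0=\omega+\sum_{j=1}^l(q_j-\lambda_j)\,w_j
\]
is positive on $\overline{U_r}$. Its class on $U_r$ is the restriction of
$\alpha=\sum_jq_j\alpha_j$. By Prop.~\ref{p.ext}, $\alpha$ contains a K\"ahler
form. Multiplying it by a common denominator of the $q_j$ gives a Hodge form,
and Theorem~\ref{k.emb} applies. \qed

\section{Proof of Theorem~\ref{t.curve}}

We first build $X$ as an almost complex manifold, adding the generators of $G$
one at a time. Lemma~\ref{l.open} then supplies the complex structure, and
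Prop.~\ref{p.ext} the K\"ahler form.

\subsection{The neighbourhood of the curve}

Let $N$ be the total space of $\OO(-1)^{\oplus2}\to\PP^1$, with zero section
$C$. It is a submanifold of $\PP^1\times\C^4$, and its projection to $\C^4$ is
an embedding outside $C$. Let $\phi_0$ be the pullback of the squared Euclidean
norm on $\C^4$, and put $W_0=\{\phi_0\le1\}$. The function $\phi_0$ is
plurisubharmonic, and strictly so outside $C$. The manifold $W_0$ is a disc
bundle over $C$, and $\langle c_1(W_0),[C]\rangle=2-1-1=0$. Restricting a
product metric from $\PP^1\times\C^4$ gives a K\"ahler form $\omega_0$ on $N$
with $\int_C\omega_0=1$.

\subsection{The handles}

Call a compact almost complex $6$-manifold $W$ \emph{admissible} if it is
obtained from $\{\phi_0\le2\}$ by attaching handles of index $2$ and $3$, its
structure extends that of $\{\phi_0\le2\}$, and $c_1(W)$ vanishes on
$H_2(W,\Z)$. Such a $W$ is simply connected.

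\begin{lemma}\label{l.handle}
Let $W$ be admissible.
\begin{enumerate}
\item[(a)] One can attach a $2$-handle to $W$ and extend the structure so as to
obtain an admissible $W'$ with $H_2(W',\Z)=H_2(W,\Z)\oplus\Z$.
\item[(b)] For every $a\in H_2(W,\Z)$, one can attach a $3$-handle to $W$ and
extend the structure so as to obtain an admissible $W'$ with
$H_2(W',\Z)=H_2(W,\Z)/\Z a$.
\end{enumerate}
In both cases the inclusion $W\subset W'$ induces the natural map on $H_2$.
\end{lemma}

\begin{proof}
(a) Take the boundary connected sum of $W$ with $S^2\times D^4$, realized as a
tubular neighbourhood of a round $2$-sphere in $\C^3$. This amounts to attaching
a $2$-handle. The two almost complex structures extend over the sum, because
$SO(6)/U(3)$ is connected, and $c_1$ vanishes on the new sphere.

(b) The manifold $W$ has a handle decomposition with indices at most $3$. Dually,
it is obtained from $\partial W$ by attaching handles of index at least $3$.
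Hence $\pi_2(\partial W)\to\pi_2(W)\cong H_2(W,\Z)$ is surjective. As
$\dim\partial W=5$, general position gives an embedded sphere
$\Sigma\subset\partial W$ in the class $a$. The normal bundle of $\Sigma$ in
$\partial W$ has rank $3$, and its class $w_2$ is the reduction modulo $2$ of
$\langle c_1(W),a\rangle=0$. So this bundle is trivial, and we can attach a
$3$-handle along $\Sigma$. The effect on $H_2$ is to divide by $\Z a$.

The obstruction to extending the almost complex structure over the handle lies
in $\pi_2(SO(6)/U(3))$. Since $\pi_2(SO(6))=0$, this group injects into
$\pi_1(U(3))=\Z$, and the image of the obstruction is
$\pm\langle c_1(W),a\rangle=0$. So the structure extends. Finally, $c_1(W')$
vanishes on $H_2(W',\Z)$, because this group is generated by classes from $W$.
\end{proof}

\subsection{The manifold}

Let $g_0=c,g_1,g_2,\dots$ be a sequence generating $G$, with repetitions allowed,
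and let $G_k$ be the subgroup generated by $g_0,\dots,g_k$. We construct
admissible manifolds $V_0\subset V_1\subset\cdots$ with $H_2(V_k,\Z)=G_k$, such
that $[C]=c$ and the inclusions induce $G_{k-1}\subset G_k$.

The kernel of the map $\Z[C]\to G_0$, $[C]\mapsto c$, is cyclic. Apply
Lemma~\ref{l.handle}(b) to $\{\phi_0\le2\}$ and a generator of this kernel to get
$V_0$. Suppose that $V_{k-1}$ is given. The kernel of
\[
  G_{k-1}\oplus\Z\to G_k,\qquad (g,j)\mapsto g+jg_k,
\]
projects injectively to $\Z$, so it is cyclic as well. Add a collar to
$V_{k-1}$, apply Lemma~\ref{l.handle}(a), and then apply Lemma~\ref{l.handle}(b)
to a generator of this kernel. The result is $V_k$. For $G=\Q$ and
$g_k=1/(k+1)!$, the $k$-th step imposes the relation $g_{k-1}=(k+1)g_k$, as in
the telescope of~\cite{Sh}.

The union $X=\bigcup_kV_k$ is a simply connected open manifold with
$H_2(X,\Z)=G$. The handle decomposition gives an exhaustion function $\phi$ that
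equals $\phi_0$ near $W_0=\{\phi\le1\}$ and is Morse on $\{\phi\ge1\}$, with
indices $2$ and $3$. By Lemma~\ref{l.open}, $X$ has a $1$-convex complex
structure with exceptional set $C$, which agrees with that of $N$ near $W_0$.

\subsection{Proof of Theorem~\ref{t.curve} and Corollary~\ref{c.sharp}}

The symmetric powers of the conormal bundle of $C$ are sums of line bundles of
nonnegative degree, so they have no higher cohomology. By the theorem on formal
functions and~\eqref{e.res},
\[
  H^1(X,\OO)=H^2(X,\OO)=0 .
\]

\noindent\textit{Proof of (i).} A K\"ahler form has a positive period on $C$, so
if $X$ is K\"ahler then $c$ has infinite order. Conversely, let $c$ have infinite
order. Since $\R$ is divisible, there is a homomorphism $G\to\R$ with
$c\mapsto1$. The corresponding class in $H^2(X,\R)$ restricts to $[\omega_0]$ on
$W_0$, and by Prop.~\ref{p.ext} it contains a K\"ahler form.

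\medskip
\noindent\textit{Proof of (ii).} The exponential sequence and $H_1(X,\Z)=0$ give
$\Pic X\cong H^2(X,\Z)\cong\Hom(G,\Z)$. The line bundle corresponding to $\chi$
has degree $\chi(c)$ on $C$. Hence some line bundle is ample on $C$ if and only
if $\chi(c)\ne0$ for some $\chi$, and Theorem~\ref{k.emb} applies.

The last assertion of the theorem follows from $\Hom(\Q,\Z)=0$. \qed

\begin{proof}[Proof of Corollary~\ref{c.sharp}]
One implication is Theorem~\ref{t.pos}. For the other, suppose that
$\bar G=G/\text{torsion}$ is not free. If the homomorphisms $\bar G\to\Z$
separated points, then countably many of them would do so, and $\bar G$ would
embed in $\Z^{\mathbb N}$. This is impossible, since countable subgroups of
$\Z^{\mathbb N}$ are free by the theorem of Baer and
Specker~\cite[Thm~19.2]{Fu}. So some $c\in G$ of infinite order is annihilated by
all of $\Hom(G,\Z)$. The manifold that Theorem~\ref{t.curve} assigns to $(G,c)$
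is K\"ahler, has $H^2(X,\OO)=0$, and is not embeddable.
\end{proof}

\begin{remark}\label{r.high}
For $n\ge4$, replace $N$ by the total space of $\OO(-1,-1)^{\oplus2}$ over
$S=\PP^1\times\PP^{n-3}$, and let $C=\PP^1\times\{\mathrm{pt}\}$. Again $c_1$
vanishes on $[C]$, and $S$ has real codimension $4$. The proof of
Lemma~\ref{l.handle} applies to all classes on which $c_1$ vanishes, with
$S^2\times D^{2n-2}$ and $SO(2n)/U(n)$ in place of $S^2\times D^4$ and
$SO(6)/U(3)$. The same handles then give a $1$-convex $n$-fold $X$ with
$H_2(X,\Z)=\Q\oplus H_2(\PP^{n-3},\Z)$ and $[C]=(1,0)$. The restriction
$H^2(X,\R)\to H^2(S,\R)$ is an isomorphism, so $X$ is K\"ahler by
Prop.~\ref{p.ext}. Every line bundle on $X$ has degree zero on $C$, so $X$ is not
embeddable.
\end{remark}

\section{Proof of Theorem~\ref{t.local}}

The surface $E$ will be a double cover $p\colon E\to Z_0$ of a K3 surface. We
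choose a real $(1,1)$-class $v$ on $Z_0$ and construct $X$ so that every closed
$(1,1)$-form $w$ near $E$ satisfies $p_*[w|_E]\cdot v=0$. For a generic choice of
$v$, a K\"ahler class meets this condition and no ample class does. We refer
to~\cite{Huy} for the standard facts on K3 surfaces.

\subsection{The family of K3 surfaces}

Let $Q\subset\PP^3$ be a quartic surface whose only singularity is one ordinary
double point. Its minimal resolution $Z_0$ is a projective K3 surface. Let
$C\subset Z_0$ be the exceptional rational curve and let $h$ be the pullback of
the hyperplane class, so that $h^2=4$ and $h\cdot C=0$. Let $\sigma$ be the class
of a nonzero holomorphic $2$-form. We identify $H_2$ with $H^2$ on compact
surfaces by Poincar\'e duality.

The space $H^{1,1}(Z_0,\R)$ has dimension $20$, and the N\'eron--Severi group
$\NS(Z_0)$ is countable. So there is a K\"ahler class $\kappa$ that lies in none
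of the subspaces $\R h+\R a$, $a\in\NS(Z_0)$. Then no $a\in\NS(Z_0)\setminus\Q h$
lies in $\R h+\R\kappa$, and hence no such $a$ is orthogonal to all of
$\{h,\kappa\}^\perp\subset H^{1,1}(Z_0,\R)$. Avoiding countably many hyperplanes
in this space, we find $v\in H^{1,1}(Z_0,\R)$ with
\begin{equation}\label{e.v}
  v\cdot h=v\cdot\kappa=0,\qquad
  \{a\in\NS(Z_0)_\Q:\ a\cdot v=0\}=\Q h .
\end{equation}
In particular, $v\cdot C\ne0$. Put
\begin{equation}\label{e.period}
  \sigma(t)=\sigma+tv-\frac{v\cdot v}{2\,\sigma\cdot\bar\sigma}\,t^2\,\bar\sigma .
\end{equation}
Then $\sigma(t)^2=0$. By the local Torelli theorem there is a smooth family
$t\colon\ZZ\to\Delta$ of K3 surfaces $Z_t$ over a small disc, with central fibre
$Z_0$, and a holomorphic family of $2$-forms $\sigma_t$ on $Z_t$ with
$[\sigma_t]=\sigma(t)$. Here we identify $H^2(Z_t)=H^2(\ZZ)=H^2(Z_0)$.

\begin{lemma}\label{l.family}
After shrinking $\Delta$, the following hold.
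\begin{enumerate}
\item[(a)] $\ZZ$ is K\"ahler.
\item[(b)] There is a line bundle $\HH$ on $\ZZ$ of class $h$, with sections
$x_0,\dots,x_3$ that have no common zero and restrict to the homogeneous
coordinates on $Z_0$.
\item[(c)] The only compact irreducible analytic set of positive dimension on
which both $t$ and $\psi=(x_0:\dots:x_3)$ are constant is $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $R^2t_*\OO$ is a line bundle with fibres $H^2(Z_t,\OO)$, and
$H^2(\ZZ,\OO)$ is its space of sections. By~\eqref{e.v} and~\eqref{e.period},
$h\cdot\sigma(t)=\kappa\cdot\sigma(t)=0$ for all $t$. So $h$ and $\kappa$ have
type $(1,1)$ on every fibre, and their images in $H^2(\ZZ,\OO)$ vanish.

(a) By Sec.~\ref{ss.periods}, $\kappa$ contains a closed real $(1,1)$-form $w$
on $\ZZ$. By the $\partial\bar\partial$-lemma on $Z_0$, there is a smooth function
$\rho$ on $\ZZ$ such that $w+dd^c\rho$ restricts to a K\"ahler form on $Z_0$. For
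large $A$, the form $w+dd^c\rho+A\,dd^c|t|^2$ is positive at all points of $Z_0$,
hence near $Z_0$.

(b) The exponential sequence gives $\HH$. Its restriction to $Z_0$ is the
pullback of $\OO(1)$, because $H^1(Z_0,\OO)=0$. This bundle is nef and big, so
$H^1(Z_0,\HH)=0$, and its sections extend to a neighbourhood of $Z_0$. There the
extended coordinates have no common zero.

(c) The points that are not isolated in their fibre of $(\psi,t)$ form a closed
set, which meets $Z_0$ in $C$. For small $\Delta$ this set lies in a tubular
neighbourhood of $C$ in $\ZZ$. So an analytic set as in (c) is a curve
$\Gamma\subset Z_t$ homologous to $m[C]$ for some integer $m$, and $m\ne0$ by
(a). Then
\[
  0=\int_\Gamma\sigma_t=m\,\sigma(t)\cdot C=m\,t\,(v\cdot C).
\]
Hence $t=0$ and $\Gamma=C$.
\end{proof}

\subsection{The manifold}

Choose a quadratic form whose zero set in $\PP^3$ avoids the double point of $Q$
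and meets $Q$ transversally. Evaluating it at $x_0,\dots,x_3$ gives a section $g$
of $\HH^2$. The curve $B=Z_0\cap\{g=0\}$ is smooth, connected and disjoint from
$C$. In the total space of $\HH\oplus\HH^{-1}$ over $\ZZ$, with fibre coordinates
$y\in\HH$ and $s\in\HH^{-1}$, consider
\[
  X'=\{(z,y,s):\ y^2=g(z),\ \ sy=t(z)\},\qquad E=X'\cap\{s=0\}.
\]
Let $P\colon X'\to\ZZ$ be the projection. Its restriction $p\colon E\to Z_0$ is
the double cover branched along $B$. Thus $E$ is a smooth connected projective
surface. The ramification curve $R=E\cap\{y=0\}$ is connected and has class
$p^*h$. Since $C$ is simply connected and disjoint from $B$, its preimage is a
disjoint union $C_1\cup C_2$ of smooth rational curves.

Near $E$, the space $X'$ is a smooth threefold covered by charts of two kinds.
\begin{enumerate}
\item[(1)] Near a point of $E\setminus R$ we have $y=\pm\sqrt g\ne0$ and $s=t/y$.
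There $P$ is locally biholomorphic, and $t$ is a defining function for $E$.
\item[(2)] Near a point of $R$, trivialize $\HH$ and complete $t,g$ to coordinates
$(t,g,u)$ on $\ZZ$. Then $(s,y,u)$ are coordinates on $X'$, and
$P(s,y,u)=(sy,y^2,u)$.
\end{enumerate}

\begin{lemma}\label{l.X}
The surface $E$ has an open neighbourhood $X\subset X'$, covered by these charts,
that is a K\"ahler $1$-convex manifold with exceptional set $E$.
\end{lemma}

\begin{proof}
Let $\omega$ be a K\"ahler form on $\ZZ$, and fix a Hermitian metric on $\HH$. On
the total space of $\HH\oplus\HH^{-1}$, the form $dd^c(|y|^2+|s|^2)$ is positive
along the fibres. So its sum with a large multiple of the pullback of $\omega$ is
positive near the compact set $E$. Hence $X'$ is K\"ahler near $E$.

The holomorphic map $\Phi=(sx_0,\dots,sx_3)\colon X'\to\C^4$ has the compact
fibre $\Phi^{-1}(0)=E$. Therefore $E$ has arbitrarily small connected
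neighbourhoods $X$ that $\Phi$ maps properly to a ball centred at $0$. Fix such an
$X$ that is K\"ahler and is covered by the charts.

We claim that all other fibres of $\Phi|_X$ are finite. Otherwise one of them
contains a compact irreducible analytic set $\Gamma$ of positive dimension. On
$\Gamma$ we have $s\neq0$, and both $t$ and $\psi\circ P$ are constant. The map
$P|_\Gamma$ is at most two-to-one, since the value of $\Phi$ determines $s$ from
$z$. By Lemma~\ref{l.family}(c), $P(\Gamma)=C$. But over $C$ we have $t=0$ and
$y\ne0$, so $s=0$, a contradiction.

The Stein factorization of $\Phi|_X$ now contracts $E$ to a point of a normal
Stein space and is biholomorphic elsewhere.
\end{proof}

\subsection{The residue obstruction}

Let $\Theta=dt\wedge\sigma_t$, a holomorphic $3$-form on $\ZZ$, and put
\[
  \Omega=t^{-2}\,P^*\Theta .
\]
This form is holomorphic on $X\setminus E$. Indeed, this is clear in charts of
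the first kind. In charts of the second kind we have $t^2=s^2y^2$ and
\[
  P^*(dt\wedge dg\wedge du)=2y^2\,ds\wedge dy\wedge du ,
\]
so there is no pole along $\{y=0\}$. This cancellation is the reason for passing
to the double cover.

\begin{lemma}\label{l.residue}
Let $U\subset X$ be an open neighbourhood of $E$, let $w$ be a smooth closed
$(1,1)$-form on $U$, and let $a$ be the class of $w|_E$. Then $p_*a\cdot v=0$.
\end{lemma}

\begin{proof}
We may assume that $w$ is real. Adding to $w$ a multiple of a Chern form of
$P^*\HH$ changes $p_*a$ by a multiple of $h$, which is orthogonal to $v$. Since
$p^*h\cdot R=8\ne0$, we may therefore assume that $a\cdot R=0$. In the exact
sequence
\[
  H_2(E\setminus R,\R)\to H_2(E,\R)\to H_2(E,E\setminus R;\R)\cong H_0(R,\R)=\R
\]
the second map is intersection with $R$. So $a$ is represented by a real
$2$-cycle $\gamma$ in $E\setminus R$.

Let $\mathcal N\subset U$ be a closed tubular neighbourhood of $E$, and let
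$\nu\colon\partial\mathcal N\to E$ be the associated circle bundle. The class of
$w$ on $\partial\mathcal N$ is $\nu^*a$, which is Poincar\'e dual to the tube
$\nu^{-1}(\gamma)$. The form $\Omega$ is closed, and $w\wedge\Omega=0$ because it
has type $(4,1)$. Hence
\begin{equation}\label{e.zero}
  \int_{\nu^{-1}(\gamma)}\Omega=\pm\int_{\partial\mathcal N}w\wedge\Omega=0 .
\end{equation}

Near the support of $\gamma$, the function $t$ is a submersion with zero fibre
$E$. So the tube is homologous in $U\setminus E$ to
$\bigcup_{|t|=\varepsilon}\gamma_t$, where $\varepsilon$ is small and $\gamma_t$
is obtained by transporting $\gamma$ to the level set of $t$. The cycle
$P_*\gamma_t$ lies in $Z_t$ and has class $p_*a$. By~\eqref{e.period},
\[
  \int_{\nu^{-1}(\gamma)}\Omega
  =\oint_{|t|=\varepsilon}\frac{\sigma(t)\cdot p_*a}{t^2}\,dt
  =2\pi i\;v\cdot p_*a .
\]
Together with~\eqref{e.zero}, this proves the lemma.
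\end{proof}

\subsection{Proof of Theorem~\ref{t.local}}

Let $X$ be as in Lemma~\ref{l.X}, and let $U$ be an open neighbourhood of $E$.

\medskip
\noindent\textit{Proof of (i).} Let $L$ be a holomorphic line bundle on $U$, and
put $a=c_1(L|_E)$. Then $p_*a\in\NS(Z_0)$. Lemma~\ref{l.residue}, applied to a
Chern form of $L$, gives $p_*a\cdot v=0$. By~\eqref{e.v}, $p_*a\in\Q h$.
Therefore
\[
  \deg L|_{C_1}+\deg L|_{C_2}=a\cdot p^*C=p_*a\cdot C=0 .
\]
An embedding of $U$ in $\C^m\times\PP^k$ would give a line bundle of positive
degree on both curves, so there is none.

\medskip
\noindent\textit{Proof of (ii).} Let $f\colon U\to M$ be a holomorphic map to a
compact K\"ahler manifold. Then
\[
  \lambda=p_*\circ(f|_E)^*\colon H^2(M,\Q)\to H^2(Z_0,\Q)
\]
is a morphism of Hodge structures. Let $V$ be its image. Every class in $V^{1,1}$
is the image of a class in $H^{1,1}(M)$, and the latter is represented by a closed
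$(1,1)$-form. By Lemma~\ref{l.residue}, $V^{1,1}$ is orthogonal to $v$.
So~\eqref{e.v} gives
\begin{equation}\label{e.VNS}
  V\cap\NS(Z_0)_\Q\subset\Q h .
\end{equation}

Since $Z_0$ is projective, $H^2(Z_0,\Q)=\NS(Z_0)_\Q\oplus T$, where $T$ is the
orthogonal complement of $\NS(Z_0)_\Q$. If $V^{2,0}=0$, then
$V\subset\NS(Z_0)_\Q$ by the Lefschetz $(1,1)$-theorem. If $V^{2,0}\ne0$, then
$\sigma\in V\otimes\C$. In that case every rational class orthogonal to $V$ has
type $(1,1)$, so $V^\perp\subset\NS(Z_0)_\Q$ and $V\supset T$. In both cases the
N\'eron--Severi component of each element of $V$ belongs to $V$.
By~\eqref{e.VNS}, $V\subset\Q h\oplus T$, and hence $V$ is orthogonal to $C$.

For a K\"ahler form $\omega_M$ on $M$ it follows that
\[
  \int_{C_1}f^*\omega_M+\int_{C_2}f^*\omega_M=\lambda([\omega_M])\cdot C=0 .
\]
Both integrands are nonnegative, so they vanish identically. Thus $f$ is constant
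on $C_1$ and on $C_2$. \qed

\end{document}
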